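\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\res}{\operatorname*{res}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}

\title{Matrix Toda chains and Pfaffian tau functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alexandrov found that a KdV tau function becomes a BKP tau function after a rescaling of times. Zabrodin proved the same for the Toda chain and the large BKP hierarchy, and asked for the multi-component and matrix versions. We answer this question. The $M$-component chain solves the large BKP hierarchy after a rescaling of times if and only if $M=2$ or $M=4$. Thus the statement is true for the $2\times2$ matrix Toda chain and false for all larger matrices. In particular, a product of two arbitrary Toda chain tau functions is a large BKP tau function. The same bound on the matrix size holds for matrix KdV and the small BKP hierarchy.
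\end{abstract}

\section{Introduction}

The KP hierarchy and its analogue of type B were described by Date, Jimbo, Kashiwara and Miwa \cite{DJKM3,DJKM4} in terms of charged and neutral fermions. Tau functions of the first are determinants, and those of the second are Pfaffians. Forty years later Alexandrov \cite{A} noticed that for every KdV tau function $\tau$ the function $\tau(x/2)$ solves the BKP hierarchy. Recently Zabrodin \cite{Z} found the difference analogue of this fact. In it KdV is replaced by the Toda chain, and BKP by the charged, or large, BKP hierarchy of Kac and van de Leur \cite{KvdL2}. The first of the problems with which \cite{Z} ends is to extend the result to the multi-component and matrix versions of these hierarchies. The next two ask for an operator interpretation and for examples from matrix models.

In this paper we solve the first problem, and the solution also sheds light on the other two. The extension exists for four components, that is, for $2\times2$ matrices (Propositions \ref{DKP} and \ref{BKP}). It exists for no other number $M>2$ of components, even if each time is rescaled separately, any path in the lattice of charges is used, and the tau function is multiplied by arbitrary fixed non-zero factors (Proposition \ref{only}).

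The proofs in \cite{A,Z} insert a suitable function of the spectral parameter into the bilinear identity. We apply the bilinear operator twice instead. The square involves products of two fermions, and for four components these products are again fermions. Behind this is the classical isomorphism $sl_4\simeq so_6$, which identifies the basic modules \cite{FK} and therefore the Kac--Wakimoto hierarchies \cite{KW} of the two algebras. Proposition \ref{DKP} is an explicit bilinear form of this identification. Its counterparts for algebraic curves are the theorem of Recillas \cite{R} that tetragonal Jacobians are Prym varieties, and Mumford's description \cite{M} of Prym varieties of hyperelliptic curves as products of two Jacobians. Our proofs do not use these results.

Section 2 contains the lemma on the square. Sections 3 and 4 treat four components, and Section 5 all other numbers of components. Matrix KdV is considered in Section 6, and matrix models in Section 7. We begin by recalling the hierarchies.

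\paragraph{Fermions and the multi-component KP hierarchy.}
For a sequence $x=(x_1,x_2,\dots)$ put $\xi(x,z)=\sum_{j\ge1}x_jz^j$, and let $[z^{-1}]=(z^{-1},z^{-2}/2,z^{-3}/3,\dots)$. Let $t=(t^1,\dots,t^M)$ consist of $M$ such sequences. The notation $t\pm[z^{-1}]_\alpha$ means that only $t^\alpha$ is shifted. For $k\in\ZZ^M$ put
\[
|k|=k_1+\dots+k_M,\qquad \epsilon_\alpha(k)=(-1)^{k_1+\dots+k_{\alpha-1}},
\]
and denote the standard basis by $e_\alpha$. On families $\tau=(\tau_k(t))_{k\in\ZZ^M}$ of formal power series the charged fermions act by
\begin{equation}\label{fermions}
\big(\psi^\pm_\alpha(z)\tau\big)_k(t)=\epsilon_\alpha(k)\,z^{\pm k_\alpha-1}e^{\pm\xi(t^\alpha,z)}\,\tau_{k\mp e_\alpha}\big(t\mp[z^{-1}]_\alpha\big).
\end{equation}
On families $F_{k,l}(t,s)$, such as $(\tau\otimes\tau)_{k,l}(t,s)=\tau_k(t)\tau_l(s)$, define
\begin{equation}\label{S}
\big(S^\pm_\alpha(z)F\big)_{k,l}(t,s)=z^{\pm(k_\alpha-l_\alpha)-2}e^{\pm\xi(t^\alpha-s^\alpha,z)}
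F_{k\mp e_\alpha,\,l\pm e_\alpha}\big(t\mp[z^{-1}]_\alpha,\,s\pm[z^{-1}]_\alpha\big).
\end{equation}
Here the coefficient of each monomial in $t,s$ is a Laurent series in $z^{-1}$, and $\res_z$ will denote the coefficient of $z^{-1}$. The bilinear operator is
\begin{equation}\label{Omega}
\Omega(z)=\sum_{\alpha=1}^M\psi^+_\alpha(z)\otimes\psi^-_\alpha(z)=\sum_{\alpha=1}^M\epsilon_\alpha(k+l)\,S^+_\alpha(z).
\end{equation}
A tau function of the $M$-component KP hierarchy \cite{DJKM3,KvdL1} is a family with $\tau_k=0$ for $|k|\ne0$ such that
\begin{equation}\label{KP}
\res_z\,\Omega(z)\,\tau\otimes\tau=0 .
\end{equation}

\paragraph{The $M$-component chain.}
By this name we mean the hierarchy \eqref{KP} together with the reduction
\begin{equation}\label{red}
\tau_k(t^1+y,\dots,t^M+y)=\tau_k(t^1,\dots,t^M),\qquad y=(y_1,y_2,\dots).
\end{equation}
For $M=2N$, equation \eqref{KP} is the bilinear form of the $N$-component Toda lattice \cite{UT}, and \eqref{red} reduces it to the $N\times N$ matrix Toda chain. For $M=2$ we write
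\begin{equation}\label{sign2}
\tau_{(m,-m)}(t^1,t^2)=(-1)^{m(m\pm1)/2}\,T_m(t^1-t^2).
\end{equation}
With either choice of the sign, \eqref{KP} at $k=(a+1,-a)$, $l=(b-1,-b)$ becomes the usual Toda chain identity
\begin{multline}\label{Toda}
\res_z\Big(z^{a-b}e^{\xi(t^1-s^1,z)}T_a(x-[z^{-1}])\,T_b(x'+[z^{-1}])\\
-z^{b-a-2}e^{\xi(t^2-s^2,z)}T_{a+1}(x+[z^{-1}])\,T_{b-1}(x'-[z^{-1}])\Big)=0,
\end{multline}
where $x=t^1-t^2$ and $x'=s^1-s^2$. Our $z$ is the eigenvalue of the Lax operator. In \cite{Z} this eigenvalue is written as $z+z^{-1}$; see Remark \ref{Zab}.

\paragraph{Hierarchies of types B and D.}
A tau function of the $r$-component DKP hierarchy \cite{KvdL2} is a family $\sigma_n(x^1,\dots,x^r)$, $n\in\ZZ^r$, with $\sigma_n=0$ for odd $|n|$, such that for all $n,n'$
\begin{equation}\label{DKPeq}
\res_z\sum_{a=1}^r\epsilon_a(n+n')\Big(\big(S^+_a(z)+S^-_a(z)\big)\sigma\otimes\sigma\Big)_{n,n'}=0 .
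\end{equation}
A tau function of the large BKP hierarchy is a sequence $\rho_n(x)$, $n\in\ZZ$, which satisfies the identity of \cite{KvdL2}. We take it in the form given in \cite{vLO}:
\begin{equation}\label{BKPeq}
\res_z\Big(\big(S^+(z)+S^-(z)\big)\rho\otimes\rho\Big)_{n,n'}(x,x')=\tfrac12\big(1-(-1)^{n+n'}\big)\rho_n(x)\rho_{n'}(x').
\end{equation}
Finally, a tau function $\rho(x)$ of the small BKP hierarchy \cite{DJKM4} depends on $x_1,x_3,\dots$ only and satisfies
\begin{equation}\label{small}
\res_z z^{-1}B(z)=\rho(x)\rho(x'),\qquad B(z)=e^{\xi(x-x',z)}\rho(x-2[z^{-1}])\,\rho(x'+2[z^{-1}]),
\end{equation}
where the even entries of $x$ and $x'$ are zero.

\section{The square of the bilinear operator}

Put $d=k-l$. Since $e^{-2\xi([z^{-1}],w)}=(1-w/z)^2$, definition \eqref{S} gives
\begin{multline}\label{SS}
\big(S^+_\alpha(z)S^+_\beta(w)\,\tau\otimes\tau\big)_{k,l}=(z^{-1}-w^{-1})^{2\delta_{\alpha\beta}}\,z^{d_\alpha-2}w^{d_\beta-2}\,e^{\xi(t^\alpha-s^\alpha,z)+\xi(t^\beta-s^\beta,w)}\\
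\times\tau_{k-e_\alpha-e_\beta}\big(t-[z^{-1}]_\alpha-[w^{-1}]_\beta\big)\,\tau_{l+e_\alpha+e_\beta}\big(s+[z^{-1}]_\alpha+[w^{-1}]_\beta\big).
\end{multline}
The coefficient of each monomial in $t,s$ belongs to $\CC[[z^{-1},w^{-1}]][z,w]$. Hence we may set $w$ equal to any non-zero multiple of $z$.

\begin{Lemma}\label{square}
Let $r\ge1$. Suppose that $\tau$ solves \eqref{KP} and satisfies \eqref{red} for all $y$ with $y_j=0$ when $r\nmid j$. Then in
\[
G(z,w)=\Omega(z)\Omega(w)\,\tau\otimes\tau
\]
the coefficient of $z^aw^b$ vanishes whenever $a$ or $b$ belongs to $\{-1,-1-r,-1-2r,\dots\}$.
\end{Lemma}

\noindent{\bf Proof.}
Shift every $t^\alpha$ by $y$ and keep $s$ fixed. This multiplies $\Omega(w)\tau\otimes\tau$ by $e^{\xi(y,w)}$. Expanding \eqref{KP} in $y_r$, we find that $\Omega(w)\tau\otimes\tau$ does not contain the powers $w^{-1-rj}$, $j\ge0$. The operator $\Omega(z)$ acts separately on the coefficient of each power of $w$, so these powers are absent from $G$ as well.

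The operators $S_\alpha^+$ preserve $k+l$, and so they commute with the signs in \eqref{Omega}. Expression \eqref{SS} is symmetric under $(\alpha,z)\leftrightarrow(\beta,w)$. Thus $G(z,w)=G(w,z)$, which gives the statement for $z$. \hfill$\square$

\medskip
For a tau function of the chain we have $r=1$. The coefficients of $G$ are then polynomials in $z$ and $w$, and $G(z,z)$ has no residue. At $w=z$ the terms with $\alpha=\beta$ vanish by \eqref{SS}. Therefore
\begin{equation}\label{wedge}
\res_z\sum_{\alpha<\beta}\epsilon_\alpha(k+l)\,\epsilon_\beta(k+l)\,\big(S^+_\alpha(z)S^+_\beta(z)\,\tau\otimes\tau\big)_{k,l}=0 .
\end{equation}

\section{Four components and the DKP hierarchy}

Let $M=4$. Put $h=\frac12(1,1,1,1)$ and define $L:\CC^3\to\CC^4$ by
\[
Le_1=\tfrac12(1,1,-1,-1),\qquad Le_2=\tfrac12(1,-1,1,-1),\qquad Le_3=\tfrac12(1,-1,-1,1).
\]
These three vectors and $h$ form an orthonormal basis. The map $L$ is a bijection from $\{n\in\ZZ^3:|n|\text{ even}\}$ to $\{k\in\ZZ^4:|k|=0\}$. The six pairs $\alpha<\beta$ correspond to the six vectors $\pm e_a$ by
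\begin{equation}\label{six}
e_\alpha+e_\beta=h\pm Le_a .
\end{equation}
For $x=(x^1,x^2,x^3)$ we apply $L$ to the upper index and set
\begin{equation}\label{sigma}
\sigma_n(x)=(-1)^{k_1k_3}\,\tau_k(Lx),\qquad k=Ln,\quad |n|\text{ even}.
\end{equation}

Let $|n|$ and $|n'|$ be odd, since otherwise \eqref{DKPeq} is trivial. We evaluate \eqref{wedge} at
\[
k=Ln+h,\qquad l=Ln'-h,\qquad t=Lx,\qquad s=Lx' .
\]
Both $k$ and $l$ are integer vectors. For the pair \eqref{six} we have
\begin{gather*}
k-e_\alpha-e_\beta=L(n\mp e_a),\qquad l+e_\alpha+e_\beta=L(n'\pm e_a),\\
d_\alpha+d_\beta-4=\pm(n_a-n'_a)-2,\qquad t^\alpha+t^\beta-s^\alpha-s^\beta=\pm(x^a-x'^a).
\end{gather*}
Moreover, $t-[z^{-1}]_\alpha-[z^{-1}]_\beta$ differs from $L(x\mp[z^{-1}]_a)$ by a common shift of all four components. By \eqref{red} this shift does not change $\tau$, and the same applies to $s$. So, up to a sign, the term $(\alpha,\beta)$ of \eqref{wedge} is $(S_a^\pm(z)\sigma\otimes\sigma)_{n,n'}$.

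It remains to find the signs. Put $m=k+l=L(n+n')$ and $u=k-e_\alpha-e_\beta$. Passing from $\tau_u\tau_{m-u}$ to $\sigma\otimes\sigma$ produces $-1$ to the power
\[
u_1u_3+(m_1-u_1)(m_3-u_3)\equiv(m_1m_3+m_1k_3+m_3k_1)+\eta_{\alpha\beta}\pmod 2 ,
\]
where $\eta_{\alpha\beta}=m_3(\delta_{\alpha1}+\delta_{\beta1})+m_1(\delta_{\alpha3}+\delta_{\beta3})$. The expression in the first bracket is the same for all pairs. The other exponents are, modulo 2,
\[
\begin{array}{c|cccccc}
\alpha\beta&12&34&13&24&14&23\\
\pm e_a&e_1&-e_1&e_2&-e_2&e_3&-e_3\\ \hline
\text{from }\epsilon_\alpha\epsilon_\beta&m_1&m_3&m_1+m_2&m_2+m_3&m_1+m_2+m_3&m_2\\
\eta_{\alpha\beta}&m_3&m_1&m_1+m_3&0&m_3&m_1\\ \hline
\text{sum}&m_1+m_3&m_1+m_3&m_2+m_3&m_2+m_3&m_1+m_2&m_1+m_2
\end{array}
\]
After we remove the common factor $(-1)^{m_1+m_3}$, the signs for $a=1,2,3$ are
\[
1,\qquad(-1)^{m_1+m_2},\qquad(-1)^{m_2+m_3}.
\]
Since $m_1+m_2=n_1+n'_1$ and $m_1+m_3=n_2+n'_2$, they are equal to $\epsilon_a(n+n')$. Hence \eqref{wedge} is \eqref{DKPeq}, and we have proved

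\begin{Proposition}\label{DKP}
If $\tau$ is a tau function of the four-component chain, then \eqref{sigma} is a tau function of the three-component DKP hierarchy.
\end{Proposition}

No variable is lost here: by \eqref{red}, the family $\sigma$ determines $\tau$.

\begin{Remark}
The operator meaning of the computation is as follows. By \eqref{fermions}, $\psi^+_\alpha(z)\psi^+_\beta(z)$ is the vertex operator of the vector $e_\alpha+e_\beta$. The reduction \eqref{red} removes the component of this vector along $h$. What is left has length one, and the vertex operator of a unit vector is a free fermion. For $M=2N$ the vector $\frac12(1,\dots,1,-1,\dots,-1)$, which gives the flows of the matrix Toda chain, has squared length $N/2$. For $N=1$ this is only half of what a fermion needs, and the other half must come from a second chain. For $N\ge3$ it is too large.
\end{Remark}

\section{The large BKP tau function}

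Let $\bar n\in\{0,1\}$ be the residue of an integer $n$ modulo 2, and put
\[
\rho_n(x)=\sigma_{(n,\bar n,0)}(x,0,0).
\]
We evaluate \eqref{DKPeq} at the charges $(n,1-\bar n,0)$, $(n',1-\bar n',0)$ and the times $(x,0,0)$, $(x',0,0)$. The terms with $a=1$ give the left hand side of \eqref{BKPeq}. The other terms contain no exponential factor. Those with $a=3$ are $O(z^{-2})$, and so are those with $a=2$ if $\bar n=\bar n'$. If $\bar n\ne\bar n'$, then one of the terms with $a=2$ is $O(z^{-3})$, and the other is
\[
(-1)^{n+n'}z^{-1}\rho_n(x)\rho_{n'}(x')+O(z^{-2}).
\]
Its residue is $-\rho_n(x)\rho_{n'}(x')$, so we get \eqref{BKPeq}. In terms of $\tau$ the result reads

\begin{Proposition}\label{BKP}
Let $\tau$ be a tau function of the $2\times2$ matrix Toda chain. Then
\begin{align*}
\rho_{2m}(x)&=(-1)^m\,\tau_{(m,m,-m,-m)}\big(\tfrac x2,\tfrac x2,-\tfrac x2,-\tfrac x2\big),\\
\rho_{2m+1}(x)&=\tau_{(m+1,m,-m,-m-1)}\big(\tfrac x2,\tfrac x2,-\tfrac x2,-\tfrac x2\big)
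\end{align*}
is a tau function of the large BKP hierarchy.
\end{Proposition}

\paragraph{Two scalar chains.}
Let $T$ and $\tilde T$ be two solutions of \eqref{Toda}. Define
\[
\tau_{(a,b,-b,-a)}(t)=(-1)^{a(a-1)/2+b(b+1)/2}\,T_a(t^1-t^4)\,\tilde T_b(t^2-t^3),
\]
and let all other $\tau_k$ be zero. In \eqref{KP} the terms $\alpha=1,4$ vanish unless $k_2+k_3=l_2+l_3=0$. In that case their relative sign is $(-1)^{k_1+l_1}$, and they form the two-component identity for $T$. The terms $\alpha=2,3$ have the relative sign $(-1)^{k_2+l_2}$ and form the identity for $\tilde T$. So $\tau$ solves the four-component chain. When it is substituted in Proposition \ref{BKP}, all the signs cancel.

\begin{Corollary}\label{product}
For any two Toda chain tau functions $T$ and $\tilde T$,
\begin{equation}\label{prod}
\rho_n(x)=T_{\lceil n/2\rceil}(x)\,\tilde T_{\lfloor n/2\rfloor}(x)
\end{equation}
is a tau function of the large BKP hierarchy.
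\end{Corollary}

\begin{Remark}\label{Zab}
The theorem of \cite{Z} corresponds to taking for $\tilde T$ the stationary solution of Appendix \ref{stationary}. With the spectral parameter and the Gaussian prefactors used in \cite{Z}, this solution equals $1$, and the second factor of \eqref{prod} is not visible.
\end{Remark}

\section{Other numbers of components}

We say that the $M$-component chain \emph{solves large BKP} if one can choose
\begin{itemize}
\item constants $c_j^\alpha$, where $c_1^1,\dots,c_1^M$ are not all equal,
\item charges $k(n)\in\ZZ^M$, $n\in\ZZ$, with $|k(n)|=0$,
\item non-zero formal power series $\Phi_n(x)$, $n\in\ZZ$,
\end{itemize}
so that for every tau function $\tau$ of the chain
\begin{equation}\label{ansatz}
\rho_n(x)=\Phi_n(x)\,\tau_{k(n)}(t),\qquad t^\alpha_j=c^\alpha_jx_j,
\end{equation}
satisfies \eqref{BKPeq}. The condition on $c_1^\alpha$ says only that $x_1$ is not the trivial flow \eqref{red}.

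\begin{Proposition}\label{only}
The $M$-component chain solves large BKP if and only if $M=2$ or $M=4$. In particular, the $N\times N$ matrix Toda chain solves large BKP if and only if $N\le2$.
\end{Proposition}

\noindent{\bf Proof.}
For $M=4$ use Proposition \ref{BKP}. For $M=2$ use Corollary \ref{product} with the stationary solution $\tilde T$, none of whose members vanishes.

Conversely, suppose that \eqref{ansatz} always solves \eqref{BKPeq}. We shall use only two Hirota equations (Appendix \ref{Hirota}):
\begin{gather}
P(D)\,\rho_0\cdot\rho_0=24\,\rho_2\,\rho_{-2},\qquad P(D)=D_1^4+3D_2^2-4D_1D_3,\label{H1}\\
(D_1^3+3D_1D_2+2D_3)\,\rho_0\cdot\rho_2=0.\label{H2}
\end{gather}
The chain is invariant under the translations $\tau_k\mapsto\tau_{k+k^0}$ with $|k^0|=0$, so we may assume that $k(0)=0$. Let $f_k(x)$ be $\tau_k(t)$ at $t_j^\alpha=c_j^\alpha x_j$, and let $K$ be the field of fractions of $\CC[[x]]$. Dividing \eqref{H1} by $\Phi_0^2$, we obtain
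\begin{equation}\label{test}
\big(P(D)+UD_1^2+V\big)f_0\cdot f_0=W f_{k(2)}\,f_{k(-2)},
\end{equation}
where
\[
U=\frac{6D_1^2\Phi_0\cdot\Phi_0}{\Phi_0^2},\qquad V=\frac{P(D)\Phi_0\cdot\Phi_0}{\Phi_0^2},\qquad W=\frac{24\Phi_2\Phi_{-2}}{\Phi_0^2}\ne0
\]
are elements of $K$ which do not depend on $\tau$. We test \eqref{test} on the solutions (a), (b), (c) of Appendix \ref{solitons}.

\smallskip
\emph{The charges.} By (a), the right hand side of \eqref{test} is non-zero for some solution. The symmetry $\tau_k\mapsto\lambda_1^{k_1}\cdots\lambda_M^{k_M}\tau_k$ leaves the left hand side unchanged. Hence $k(2)=-k(-2)$. Denote this vector by $b$.

\smallskip
\emph{One soliton.} For a root $\gamma=e_\alpha-e_\beta$ put $c_j(\gamma)=c_j^\alpha-c_j^\beta$. Solution (b) has
\[
f_0=1+\kappa E,\qquad f_\gamma f_{-\gamma}=\pm\kappa(p-q)^2E,\qquad E=e^{\sum_j\omega_jx_j},\quad\omega_j=c_j(\gamma)(p^j-q^j),
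\]
and all its other components vanish. The coefficient of $\kappa E$ in \eqref{test} is
\begin{equation}\label{disp}
2\big(P(\omega)+U\omega_1^2+V\big)=
\begin{cases}
2W,&b=0,\\
\pm W(p-q)^2,&b=\pm\gamma,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
This is an identity between polynomials in $p,q$ over $K$, so it holds in each degree. Writing $c_j$ for $c_j(\gamma)$, we have
\[
P(\omega)=(p-q)^2\Big((c_1^4-c_1c_3)(p-q)^2+3(c_2^2-c_1c_3)(p+q)^2\Big).
\]
Thus the part of degree four gives $P(\omega)=0$, that is,
\begin{equation}\label{c}
c_2(\gamma)^2=c_1(\gamma)c_3(\gamma)=c_1(\gamma)^4\qquad\text{for every root }\gamma .
\end{equation}

Suppose that $b=0$. Then $\rho_2=\Phi_2f_0$, and \eqref{H2} takes the form
\[
(D_1D_2+U'D_1^2+V')f_0\cdot f_0=0,\qquad U',V'\in K.
\]
On the same soliton, the part of degree three gives $c_1(\gamma)c_2(\gamma)=0$. Together with \eqref{c} this forces $c_1(\gamma)=0$ for all $\gamma$, which was excluded. So $b\ne0$, and the part of degree zero in \eqref{disp} gives $V=0$.

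By \eqref{c}, $c_3(\gamma)=c_1(\gamma)^3$ whenever $c_1(\gamma)\neq0$. Suppose that three numbers $c_1^\alpha,c_1^\beta,c_1^\delta$ are distinct, and put $u=c_1^\alpha-c_1^\beta$, $v=c_1^\beta-c_1^\delta$. Since $c_3(\gamma)$ is additive in $\gamma$, we get $u^3+v^3=(u+v)^3$. This is impossible, because $uv(u+v)\ne0$. Hence the numbers $c_1^\alpha$ take exactly two values. They split $\{1,\dots,M\}$ into two non-empty sets $I$ and $J$, and we may assume that $|I|\le|J|$.

\smallskip
\emph{The case $|I|\ge2$.} Choose $\alpha\ne\alpha'$ in $I$ and $\beta\ne\beta'$ in $J$, and put $\gamma=e_\alpha-e_\beta$, $\gamma'=e_{\alpha'}-e_{\beta'}$. Solution (c) has $f_0=(1+\kappa E)(1+\kappa'E')$. On the left of \eqref{test}, the coefficient of $\kappa\kappa'EE'$ is a polynomial in $p,q,p',q'$. Since $P(\omega)=P(\omega')=0$, its part of degree four is
\[
2P(\omega+\omega')+2P(\omega-\omega')=24\,\omega_1^2\,\omega_1'^2\ne0 .
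\]
The right hand side vanishes unless $b=i\gamma+i'\gamma'$ with $i,i'\in\{0,\pm1\}$. In that case the corresponding coefficient is a constant multiple of $W(p-q)^{2|i|}(p'-q')^{2|i'|}$. Thus $|i|=|i'|=1$, and the non-zero entries of $b$ are exactly those with indices $\alpha,\alpha',\beta,\beta'$. This must hold for every choice of the four indices. Hence $|I|=|J|=2$ and $M=4$.

\smallskip
\emph{The case $I=\{\alpha\}$.} Suppose that $M\ge3$. There is a root $\gamma=e_\alpha-e_\beta$ different from $\pm b$, and for it the part of degree two in \eqref{disp} gives $U=0$. Equation \eqref{test} is now
\[
P(D)f_0\cdot f_0=Wf_bf_{-b}.
\]
For $j\le3$ the number $c_j^\beta$ is the same for all $\beta\in J$. For $j=2$ this follows from \eqref{c} for the roots inside $J$, and for $j=3$ from $c_3^\alpha-c_3^\beta=(c_1^\alpha-c_1^\beta)^3$. So, by \eqref{red}, $\partial/\partial x_j$ acts as $c_j(\gamma)\,\partial/\partial t^\alpha_j$ for $j\le 3$. By \eqref{c}, the operator $P(D)$ in the variables $x$ is then $c_1(\gamma)^4$ times the same operator in the variables $t^\alpha$.

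Now take $k=e_\alpha$, $l=-e_\alpha$ and $t^\beta=s^\beta$ for $\beta\ne\alpha$ in \eqref{KP}. All terms but one are $O(z^{-2})$. Hence $\tau_0$ is an ordinary KP tau function of $t^\alpha$, and $P(D)f_0\cdot f_0=0$ is the KP equation for it. Therefore $f_bf_{-b}=0$ for every solution, which contradicts (a). So in this case $M=2$. \hfill$\square$

\begin{Remark}
A multi-component target does not help. If all components but one are frozen in \eqref{DKPeq}, their terms are $O(z^{-2})$. What remains is the one-component DKP identity, which already contains \eqref{H1} and \eqref{H2}. So for $M\ne2,4$ no component of a multi-component DKP tau function can have the form \eqref{ansatz} for all $\tau$. The assumption $\Phi_n\ne0$ is needed to exclude the trivial inclusion of KP in DKP, where $\rho_0$ is a KP tau function and all other $\rho_n$ vanish.
\end{Remark}

\section{Matrix KdV and the small BKP hierarchy}

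A tau function of the $N\times N$ matrix KdV hierarchy is a solution of \eqref{KP} with $M=N$ which satisfies the assumption of Lemma \ref{square} with $r=2$ (see \cite{KvdL1}). The matrix KdV flows shift the odd times of all components simultaneously.

Let $N=2$. By the lemma, the part of $G(z,w)$ that is odd in both variables contains only positive powers of $z$ and $w$. Setting $w=z$, we see that
\begin{equation}\label{odd}
G(z,z)+G(-z,-z)-2G(z,-z)\quad\text{has no constant term in }z .
\end{equation}
We evaluate this at $k=(1,1)$, $l=(-1,-1)$, $t=(\frac x2,\frac x2)$, $s=(\frac{x'}2,\frac{x'}2)$, where $x$ and $x'$ have only odd entries. Then all signs $\epsilon_\alpha(k+l)$ equal $1$, and $d_1=d_2=2$. Put $\rho(x)=\tau_0(\frac x2,\frac x2)$.

In $G(z,z)$ only the two terms with $\alpha\ne\beta$ survive. The shifts of the even times in them are common to both components and can be dropped. So $G(z,z)=2B(z)$, with $B$ as in \eqref{small}. In $G(z,-z)$ the exponential factors cancel. By \eqref{SS}, the terms with $\alpha=\beta$ are $O(z^{-2})$, and each of the other two is $\rho(x)\rho(x')+O(z^{-1})$. Thus \eqref{odd} is \eqref{small}. This gives the first half of

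\begin{Proposition}\label{KdV}
For every tau function of the $2\times2$ matrix KdV hierarchy, $\tau_0(\frac x2,\frac x2)$ solves the small BKP hierarchy. For $N\ge3$ there are no constants $c_1\ne0,c_3,c_5,\dots$ such that every $N\times N$ matrix KdV tau function $\tau_0$ solves small BKP after the substitution $t_j^\alpha=c_jx_j$ for odd $j$, $t_j^\alpha=0$ for even $j$.
\end{Proposition}

To prove the second half, note that $N$ scalar KdV tau functions give the solution
\[
\tau_k=\delta_{k,0}\prod_\alpha\tau^{(\alpha)}(t^\alpha).
\]
Take $m\le3$ of them equal to one and the same soliton, and the others equal to $1$. Then $\rho=(1+\kappa E)^m$, where $E=e^{\sum\omega_jx_j}$ and $\omega_j=2c_jp^j$ for odd $j$, with $p\neq0$. The first BKP equation \cite{DJKM4} is $R(D)\rho\cdot\rho=0$, with
\[
R(D)=D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5 .
\]
Put $g(u)=R(u\omega)$. This is an even polynomial of degree exactly six, and $g(0)=0$. The coefficient of $\kappa^m$ in the equation gives
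\[
\sum_{i=0}^m\binom mi^2g(m-2i)=0.
\]
For $m=1,2,3$ we obtain in turn $g(1)=g(2)=g(3)=0$. So $g$ has seven zeros, a contradiction.

In particular, a product $\tau(x/2)\tilde\tau(x/2)$ of two KdV tau functions always solves BKP, while a product of three need not. The case $\tilde\tau=1$ is Alexandrov's theorem.

\paragraph{The fourth order Gelfand--Dickey hierarchy.}
The same argument works for $M=1$, $r=4$. Let $\zeta$ and $\zeta'$ run over the roots of $\zeta^4=-1$. By Lemma \ref{square}, the sum $\sum\zeta\zeta'G(\zeta z,\zeta'z)$ contains only the powers $z^6,z^{10},\dots$, so its coefficient of $z^2$ vanishes. Take $k=2$, $l=-2$ and
\begin{equation}\label{GD}
t_j=x_j\cos\frac{\pi j}4\quad(j\text{ odd}),\qquad t_j=0\quad(j\text{ even}).
\end{equation}
Define $s$ from $x'$ in the same way, and put $\rho(x)=\tau(t)$.

The terms with $\zeta=\zeta'$ vanish. There are eight ordered pairs with $\{\zeta,\zeta'\}=\{i^\nu e^{\pm\pi i/4}\}$, and by \eqref{SS} each contributes $-2z^2B(i^\nu z)$. Here we use that $(2\cos\frac{\pi j}4)^2=2$ for odd $j$, that $\cos\frac{\pi j}4=0$ for $j\equiv2 \pmod 4$, and that $\tau$ does not depend on $t_4,t_8,\dots$. Each of the four pairs with $\zeta'=-\zeta$ contributes $4z^2\big(\rho(x)\rho(x')+O(z^{-1})\big)$. The coefficient of $z^2$ is therefore \eqref{small}.

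\begin{Proposition}
A KP tau function which does not depend on $t_4,t_8,\dots$ becomes a small BKP tau function after the substitution \eqref{GD}.
\end{Proposition}

\section{An example: matrix models and block Hankel determinants}

The partition functions of the Hermitian one-matrix model with a measure $\mu$ are, up to normalization, the Hankel determinants
\[
T_n(x)=\det\Big(\int p^{i+j}e^{\xi(x,p)}d\mu(p)\Big)_{i,j=0}^{n-1}.
\]
With $T_0=1$ and $T_n=0$ for $n<0$ they solve the Toda chain \cite{GMMMO}. By Corollary \ref{product}, two independent models of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$, with arbitrary measures and common couplings $x$, have a joint partition function that solves large BKP.

In the $2\times2$ case the moments are matrices, and the Pfaffian can be written down.

\begin{Proposition}
For any $2\times2$ matrices $m_0,\dots,m_{2n-2}$,
\begin{equation}\label{Hankel}
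\det(m_{i+j})_{i,j=0}^{n-1}=\Pf(A_{ij})_{i,j=0}^{2n-1},\qquad
A_{ij}=\sum_{r=i}^{j-1}\big(m_r^{11}m^{22}_{i+j-1-r}-m_r^{12}m^{21}_{i+j-1-r}\big),\quad i<j .
\end{equation}
\end{Proposition}

\noindent{\bf Proof.}
Using $2n-1$ points for each of the four matrix entries, write $m_r=\sum_\nu p_\nu^r\,a_\nu b_\nu^T$ with distinct $p_\nu$ and with $a_\nu,b_\nu\in\CC^2$. By the Cauchy--Binet formula, the determinant is $\sum_{|I|=2n}V_I(a)V_I(b)$. Here $V_I(a)$ is the determinant with the columns $(a_\nu,p_\nu a_\nu,\dots,p_\nu^{n-1}a_\nu)$, $\nu\in I$. Okada's identity \cite{O} (see also \cite{IOTZ}) states, in homogeneous form, that
\[
V_I(a)V_I(b)=\prod_{\substack{\mu<\nu\\ \mu,\nu\in I}}(p_\nu-p_\mu)\cdot\Pf(C_{\mu\nu})_{\mu,\nu\in I},\qquad
C_{\mu\nu}=\frac{\det(a_\mu,a_\nu)\det(b_\mu,b_\nu)}{p_\nu-p_\mu}.
\]
Now apply the minor summation formula $\sum_I\det X_I\,\Pf C_I=\Pf(XCX^T)$ \cite{IW} with $X_{i\nu}=p_\nu^i$. For $i<j$,
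\[
(XCX^T)_{ij}=\sum_{\mu<\nu}\det(a_\mu,a_\nu)\det(b_\mu,b_\nu)\sum_{r=i}^{j-1}p_\mu^r\,p_\nu^{i+j-1-r}.
\]
With $w_\nu=a_\nu b_\nu^T$, the product of the two determinants is $w_\mu^{11}w_\nu^{22}-w_\mu^{12}w_\nu^{21}$ plus the same expression with $\mu$ and $\nu$ exchanged. The inner sum is symmetric in $\mu,\nu$, and $\det w_\nu=0$. Hence $(XCX^T)_{ij}=A_{ij}$. \hfill$\square$

\medskip
Take $m_r$ diagonal, with $m_r^{22}=1,0,1,0,2,0,5,\dots$ the moments of the semicircle law, all of whose Hankel determinants equal $1$. Then \eqref{Hankel} expresses an arbitrary scalar Hankel determinant as a Pfaffian whose entries are linear in the moments, as anticipated in \cite{Z}. Other Pfaffian formulas for unitary ensembles were found by Kieburg \cite{K}.

\section{Outlook}

Proposition \ref{only} concerns rescalings of times, which is the form that the correspondence has in \cite{A,Z}. We have not classified the correspondences in which times of different degrees are mixed. The dispersionless limit, which is also asked about in \cite{Z}, is not considered here.

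\appendix

\section{Appendices}

\subsection{The first Hirota equations}\label{Hirota}

Equations \eqref{H1} and \eqref{H2} are due to Jimbo and Miwa \cite{JM} and to Hirota and Ohta \cite{HO}. To derive them, write $e^{\xi(y,z)}=\sum_jh_j(y)z^j$ and $\tilde D=(D_1,D_2/2,\dots)$, and replace $(x,x')$ by $(x+y,x-y)$ in \eqref{BKPeq}. For $n=1$, $n'=-1$ we get
\[
\sum_{j\ge0}h_j(2y)h_{j+1}(-\tilde D)e^{\sum y_iD_i}\rho_0\cdot\rho_0+\sum_{j\ge0}h_{j+3}(-2y)h_j(\tilde D)e^{\sum y_iD_i}\rho_2\cdot\rho_{-2}=0 .
\]
The coefficient of $y_3$ is $\frac1{12}P(D)\rho_0\cdot\rho_0-2\rho_2\rho_{-2}$, which gives \eqref{H1}. For $n=n'=1$ we find that
\[
\sum_{j\ge0}h_{j+1}(2y)h_j(-\tilde D)e^{\sum y_iD_i}\rho_0\cdot\rho_2
\]
is odd in $y$. Its coefficient of $y_2^2$ is $-\frac13(D_1^3+3D_1D_2+2D_3)\rho_0\cdot\rho_2$, which gives \eqref{H2}.

\subsection{Soliton solutions}\label{solitons}

Let $\gamma_i=e_{\alpha_i}-e_{\beta_i}$ be roots and let $p_i$ be distinct non-zero numbers. Apply $\prod_i\big(1+a_i\psi^+_{\alpha_i}(p_i)\psi^-_{\beta_i}(p_i)\big)$ to the vacuum $\tau_k=\delta_{k,0}$. The result is the standard soliton solution of \eqref{KP} \cite{DJKM3,KvdL1}. By \eqref{fermions},
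\begin{equation}\label{sol}
\tau_k(t)=\sum_{H:\ \sum_{i\in H}\gamma_i=k}\pm\prod_{i\in H}a_ie^{\xi(t^{\alpha_i}-t^{\beta_i},p_i)}\prod_{\substack{i<j\\ i,j\in H}}(p_i-p_j)^{(\gamma_i,\gamma_j)},
\end{equation}
where $H$ runs over subsets of indices and the signs do not depend on $a,p,t$. It evidently satisfies \eqref{red}. We need three cases.

\begin{itemize}
\item[(a)] Given $k$ and $k'$ with $|k|=|k'|=0$, write $k'-k$ as a sum of roots $\gamma_i$ and translate \eqref{sol} by $k$. As polynomials in the $a_i$, the component $\tau_k(0)$ has constant term $1$, and $\tau_{k'}(0)$ contains $\prod_i a_i$ with a non-zero coefficient. So $\tau_k(0)\tau_{k'}(0)\ne0$ for generic $a_i$.

\item[(b)] For the roots $\gamma=e_\alpha-e_\beta$ and $-\gamma$, with parameters $p$ and $q$, only $\tau_0$ and $\tau_{\pm\gamma}$ are non-zero. With $E=e^{\xi(t^\alpha-t^\beta,p)-\xi(t^\alpha-t^\beta,q)}$ and an arbitrary constant $\kappa$, we have $\tau_0=1+\kappa E$ and $\tau_\gamma\tau_{-\gamma}=\pm\kappa(p-q)^2E$.

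\item[(c)] Take two solutions $\tau^{(1)},\tau^{(2)}$ of type (b) whose roots $\gamma,\gamma'$ have no index in common. Their operators are even and act on different components. Together they give $\tau_{i\gamma+i'\gamma'}=\pm\tau^{(1)}_{i\gamma}\tau^{(2)}_{i'\gamma'}$, with the plus sign for $i=i'=0$. All other components are zero.
\end{itemize}

\subsection{The stationary solution of the Toda chain}\label{stationary}

Define linear functions $y_j(x)$ by $\xi(x,\zeta+\zeta^{-1})=y_0+\sum_{j\ge1}y_j(\zeta^j+\zeta^{-j})$, and put
\[
\tilde T_m(x)=\exp\Big(my_0+\frac12\sum_{j\ge1}jy_j^2\Big).
\]
Let $z=\zeta+\zeta^{-1}$, with $\zeta=z+O(z^{-1})$. We have
\[
1-\frac{w+w^{-1}}z=\frac\zeta z\Big(1-\frac w\zeta\Big)\Big(1-\frac1{w\zeta}\Big).
\]
So the shift $x\mp[z^{-1}]$ changes $y_0$ by $\pm\log(\zeta/z)$ and $y_j$ by $\mp\zeta^{-j}/j$. Hence
\[
\tilde T_m(x\mp[z^{-1}])=\tilde T_m(x)\,(\zeta/z)^{\pm m}\,e^{\mp\sum_{j\ge1}y_j\zeta^{-j}}\,(1-\zeta^{-2})^{-1/2}.
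\]
With $y'_j=y_j(x')$, the expression under the residue in \eqref{Toda} becomes
\[
\tilde T_a(x)\tilde T_b(x')\,e^{y_0-y'_0+\xi(t^2-s^2,z)}\;\frac{\varphi(\zeta)-\varphi(\zeta^{-1})}{\zeta-\zeta^{-1}},\qquad
\varphi(\zeta)=\zeta^{a-b+1}e^{\sum_{j\ge1}(y_j-y'_j)\zeta^j}.
\]
The coefficients of the last fraction are symmetric Laurent polynomials in $\zeta$, that is, polynomials in $z$. So the residue vanishes, and $\tilde T$ solves the Toda chain.

\end{document}
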